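\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bisA}{Theorem 1.1 (bis)}
\newtheorem*{bisC}{Theorem 1.3 (bis)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{org}{Organization of the article}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\V{\mathcal{V}}
\newcommand\A{\mathbf{A}}
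\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\newcommand\g{\mathfrak{g}}
\newcommand\n{\mathfrak{n}}
\newcommand\uu{\mathfrak{u}}
\newcommand\z{\mathfrak{z}}
\newcommand\dd{\mathrm{d}}
\newcommand\kb{\boldsymbol{\kappa}}

\title[Tautness under deformation]{Tautness of Riemannian Foliations is Invariant under Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian foliation of a closed manifold $M$ is taut exactly when its \'Alvarez class vanishes. This class can vary in a smooth family, and H.~Nozawa asked whether tautness is nevertheless invariant under deformation. We prove that it is, with no hypothesis on the fundamental group or on the structural Lie algebra. To do so we construct a subgroup of $H_1(M;\Z)$, independent of any foliation, which detects all closed one-forms without zeros, and on which the periods of all \'Alvarez classes lie in a fixed countable set. We deduce that cohomological tautness is invariant in equisingular families of singular Riemannian foliations.
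\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tautness and the \'Alvarez class}
A foliation is {\em taut} if its leaves are minimal for some Riemannian metric. For a Riemannian foliation $\F$ of codimension $q$ on a closed manifold $M$, this property is governed by topology. E.~Ghys \cite{ghys} showed that it holds when $M$ is simply connected. X.~Masa \cite{masa} showed that, under orientability assumptions, it is equivalent to $H^q(M/\F)\neq0$. J.~A.~\'Alvarez L\'opez \cite{al92} identified the obstruction: it is a basic class
$$\kb_\F\in H^1(M/\F)\subset H^1(M;\R),$$
now called the {\em \'Alvarez class}. J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak \cite{rsw} extended this class to singular Riemannian foliations, which they call {\em cohomologically taut} when it vanishes.

\subsection{Deformations}
It is natural to expect that a property of this kind cannot change when the foliation is deformed. H.~Nozawa \cite{noz12} proved that $\kb_\F$ varies continuously in smooth families, so that tautness is a closed condition. He also proved \cite{noz10} that the periods of $\kb_\F$ are logarithms of algebraic integers if $\pi_1M$ is polycyclic or $\F$ has polynomial growth. In these cases $\kb_\F$ is constant in families.

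In general it is not: the \'Alvarez class moves in families of solvable Lie foliations constructed by G.~Meigniez (see \cite{meigniez} and \cite[\S1]{noz12}). The question is whether it can reach zero. Nozawa asked \cite[Question~5]{noz12} whether tautness is invariant under all deformations of Riemannian foliations on closed manifolds. He noted that it was unclear even whether a Lie foliation modelled on the affine group of the line can be deformed into one modelled on $\R^2$, once $\dim M>4$.

\subsection{Main results}
We answer this question in full.

\begin{theorem}\label{th:main}
Let $\{\F_s\}$ be a smooth family of Riemannian foliations on a closed manifold, parametrized by an interval. If one $\F_s$ is taut, then all of them are.
\end{theorem}

In particular, the deformation between Lie foliations just mentioned exists in no dimension. Also, $H^q(M/\F_s)$ does not depend on $s$, which settles the top degree of \cite[Question~9]{noz12}; in lower degrees there are counterexamples in \cite{noz12}.

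Theorem~\ref{th:main} comes from a constraint on all the Riemannian foliations of $M$ at once. Let $\LL\subset\R$ be the set of logarithms of positive algebraic numbers. It is a countable $\mathbb{Q}$-vector space.

\begin{theorem}\label{th:lattice}
For every closed manifold $M$ there is a subgroup $\Lambda\subset H_1(M;\Z)$ with the following properties.
\begin{enumerate}[{\rm(a)}]
\item Every closed $1$-form without zeros has a nonzero period on $\Lambda$.
\item For every Riemannian foliation $\F$ on $M$, the periods of $\kb_\F$ on $\Lambda$ lie in $\LL$.
\item If $\kb_\F$ vanishes on $\Lambda$, then all its periods lie in $\LL$.
\item As $\F$ ranges over the Riemannian foliations of $M$ with dense leaves, $\kb_\F|_\Lambda$ takes finitely many values, and it is zero only if $\F$ is taut.
\end{enumerate}
\end{theorem}

It is essential that $\Lambda$ does not depend on $\F$, because leaf closures and structural Lie algebras jump in families. Part (d) gives a gap: $0$ is isolated among the \'Alvarez classes of Riemannian foliations of $M$ with dense leaves. We also obtain a singular version (see Definition~\ref{def:equi}).

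\begin{theorem}\label{th:sing}
Cohomological tautness is constant in every equisingular family of singular Riemannian foliations on a closed manifold.
\end{theorem}

We obtain $\Lambda$ from the stabilizer of a largest component of the cohomology jump loci of $M$. The \'Alvarez class is expressed through determinants of certain affine local systems, and the transverse flows force the twisted cohomology of these systems to vanish in a strong way. If one of the determinants could vary on $\Lambda$, this vanishing would produce more components of jump loci than B\'ezout's inequality allows. The main difficulty is that the holonomy may have a semisimple part which varies too. Lemma~\ref{lem:steer} separates the determinant from that part.

\begin{org}
Section~\ref{sec:prelim} collects the facts that we quote. Section~\ref{sec:dil} introduces dilating affine local systems and finds them on Lie foliations. Section~\ref{sec:jump} proves that their determinants are rigid. Theorems~\ref{th:main} and~\ref{th:lattice} are proved in Section~\ref{sec:proof}, and Theorem~\ref{th:sing} in Section~\ref{sec:sing}. The Appendix contains the proof of a duality lemma.
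\end{org}

\section{Riemannian foliations and local systems}\label{sec:prelim}

In this section we fix notation and recall Molino's theory. Ambient manifolds are connected.

\subsection{Local systems}
A {\em local system} $U$ on a closed manifold $X$ is a complex representation of $\pi_1X$, of finite rank unless we say otherwise. Let $U^\vee$ be the tensor product of $U^*$ with the orientation system. The pairing $\langle\eta,\zeta\rangle=\int_X\eta\wedge\zeta$ between $\Omega(X;U)$ and $\Omega(X;U^\vee)$ is perfect in cohomology. A flow $\varphi_t$ acts on both spaces by parallel transport and preserves the pairing. By compactness there is $c\ge 0$, depending on $U$ and on the flow, such that
\begin{equation}\label{eq:growth}
\|\varphi_t^*\eta\|_\infty=O(e^{c|t|})\qquad\text{for all $\eta$ in $\Omega(X;U)$ or $\Omega(X;U^\vee)$.}
\end{equation}

The next lemma is standard in Novikov theory. We write $e^{t\theta}$ for the rank one system with differential $\dd+t\theta\wedge$.

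\begin{lemma}\label{lem:novikov}
If $\theta$ is a closed real $1$-form without zeros, then $H^*(X;U\otimes e^{t\theta})=0$ for all large $t$.
\end{lemma}
\begin{proof}
Take $Y$ with $\theta(Y)=1$, and let $\varphi_s$ be its flow. Since $[\dd+t\theta\wedge,i_Y]=L_Y+t$, the operator $e^{ts}\varphi_s^*$ is the identity in cohomology. If $t>c$, pair with a dual cocycle and let $s\to-\infty$.
\end{proof}

\subsection{Lie foliations}
Let $G$ be a simply connected Lie group with Lie algebra $\g$. A {\em Lie $G$-foliation} on a closed manifold $N$ is given by a homomorphism $h\colon\pi_1N\to G$ and a submersion $D\colon\widetilde N\to G$ with $D(\gamma x)=h(\gamma)D(x)$. The form $\omega=D^{-1}\dd D$ descends to $N$. It is onto $\g$ at every point and satisfies $\dd\omega+\frac12[\omega,\omega]=0$. We do not require the leaves to be dense.

A $G$-module $E$ defines a local system through $h$, and $D$ trivializes the underlying bundle. Thus $H^*(N;U\otimes E)$ is the cohomology of
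\begin{equation}\label{eq:frame}
\Omega(N;U)\otimes E,\qquad \dd_E=\dd+\omega\wedge.
\end{equation}

\subsection{Molino's theory and families}
Let $\F$ be a Riemannian foliation of codimension $q$ on a closed manifold $M$. Its commuting sheaf is a locally constant sheaf of Lie algebras, whose stalk $\g$ is the {\em structural Lie algebra}. We have $\dim\g\le q(q+1)/2$. Let $\rho\colon\pi_1M\to\Aut(\g)$ be its monodromy. We use the following facts; in (M1) and (M2), $\F$ is transversely oriented.

\begin{enumerate}[(M1)]
\item Let $\widehat M\to M$ be the $SO(q)$-bundle of transverse frames. The leaf closures of the lifted foliation are the fibres of a foliated bundle $\widehat M\to B$. Each fibre $N$ carries a Lie $G$-foliation with dense leaves, and $\rho=\Ad\circ h$ on $\pi_1N$ \cite[Chapters 4 and 5]{molino}.

\item Let $\gamma\in\pi_1\widehat M$. The pullback of $\widehat M\to B$ along the projection of $\gamma$ is the mapping torus $N_\gamma$ of a foliated diffeomorphism $\phi$ of $N$ that fixes the base point, and the base point traces out $\gamma$. With $D$ normalized at the base point, $D\circ\widetilde\phi=A\circ D$, where $A\in\Aut(G)$ has differential $\rho(\gamma)$ \cite[Proposition~6 and its proof]{noz10}.

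\item Up to a sign fixed by conventions, the period of $\kb_\F$ on $\gamma$ is $\log|\det\rho(\gamma)|$ (\cite{al96}; see \cite[Theorem~9]{noz10}).
\end{enumerate}

A {\em smooth family} $\{\F_s\}$ over an open interval $J$ is a foliation of $M\times J$ tangent to the slices, together with a smooth family of transverse metrics.

\begin{enumerate}[(M4)]
\item In a smooth family, $\kb_{\F_s}\in H^1(M;\R)$ is continuous in $s$ \cite[Theorem~1]{noz12}.
\end{enumerate}

\section{Dilating affine local systems}\label{sec:dil}

In this section we isolate the cohomological property of Lie foliations on which the rest of the article depends.

\subsection{Definition}
An {\em affine local system} $\A$ on $X$ is an affine action of $\pi_1X$ on a complex affine space of dimension $n$. Let $V$ be its linear part. Let $P_k$ be the local system of polynomial functions of degree at most $k$ on $\A$, and put $P=\bigcup_kP_k$. Then
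$$P_k/P_{k-1}=\Sym^kV^*.$$
Cohomology of $X$ commutes with this union. A {\em monomial} is a system $T=V^{\otimes a}\otimes (V^*)^{\otimes b}$, and its {\em weight} is $w(T)=a-b$.

\begin{definition}\label{def:dil}
We say that $\A$ is {\em dilating} if for every local system $U$ there is an integer $C>0$ such that, for every monomial $T$,
\begin{enumerate}[(D1)]
\item $H^*(X;U\otimes T)=0$ if $|w(T)|\ge C$;
\item $H^*(X;U\otimes T\otimes P)=0$ if $w(T)\ge C$.
\end{enumerate}
\end{definition}

The quotient $P/P_k$ is filtered by the systems $\Sym^iV^*$ with $i>k$, which are summands of monomials. So (D1) and (D2) give
\begin{equation}\label{eq:finite}
H^*(X;U\otimes T\otimes P_k)=0\qquad\text{if } w(T)\ge C\text{ and }k\ge w(T)+C.
\end{equation}

\begin{lemma}\label{lem:perm}
An affine local system on $X$ is dilating in each of the following cases.
\begin{enumerate}[{\rm(a)}]
\item $X$ is a fibre bundle and the restriction to the fibre is dilating.
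\item The pullback to a principal $SO(q)$-bundle over $X$ is dilating.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the Leray--Serre spectral sequence. Part (a) is immediate. In (b), for any coefficients $E$ the second page is $H^i(X;E)\otimes H^j(SO(q))$. If $i$ is the least degree with $H^i(X;E)\neq0$, the term of bidegree $(i,0)$ survives.
\end{proof}

\subsection{Lie foliations give dilating systems}
Let $\G$ be a foliation of codimension $q$ on a closed manifold $N$. Let $F^p$ denote the $p$-th power of the ideal of forms that vanish on $T\G$, with any coefficients. The differential preserves $F^p$. We have $F^{q+1}=0$, and $F^{p+1}$ is the annihilator of $F^{q-p}$. The following lemma is a form of the duality in \cite{al89}.

\begin{lemma}\label{lem:dual}
Suppose that the vector fields whose flows preserve $\G$ span $TN$. Let $E$ be a local system. If a class in $H^*(N;E)$ pairs trivially with every cocycle of $F^{q-p}\Omega(N;E^\vee)$, then it is represented by a cocycle of $F^{p+1}\Omega(N;E)$.
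\end{lemma}
\begin{proof}
This is proved in the Appendix.
\end{proof}

\begin{proposition}\label{prop:dil}
Let $N$ be a closed manifold with a Lie $G$-foliation. Let $G$ act affinely on a complex affine space $\A$ with linear part $V$, and let $\uu\subset\g$ be the kernel of the representation on $V$. Suppose that
\begin{enumerate}[{\rm(H1)}]
\item the translations given by the elements of $\uu$ span $V$ over $\C$;
\item some $x\in\g$ acts on $V$ as a scalar $-\lambda$ with $\re\lambda=1$.
\end{enumerate}
Then $\A$ defines a dilating affine local system on $N$.
\end{proposition}

\begin{proof}
Fix $U$ and work in the complexes \eqref{eq:frame}. For $y\in\g$, take a vector field $Y$ with $\omega(Y)=y$, and let $\varphi^y_t$ be its flow. Since $[\dd_E,i_Y]=L_Y+y$, the operator
$$\Phi^y_t=(\varphi^y_t)^*\otimes\exp(ty)$$
is a chain map, homotopic to the identity through $\int_0^t\Phi_s^y\,i_Y\,ds$. Put $a_t=\varphi^x_t$, and let $c$ be the constant of \eqref{eq:growth} for $a_t$ and $U$.

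\smallskip
{\em Step 1: proof of} (D1). On a monomial $T$ of weight $w$, the element $x$ acts as $-w\lambda$. Hence $e^{-w\lambda t}a_t^*$ is the identity of $H^*(N;U\otimes T)$. As in Lemma~\ref{lem:novikov}, this group vanishes when $|w|>c$.

\smallskip
{\em Step 2: a bound on degrees.} Let $\G$ be the foliation tangent to $\omega^{-1}(\uu)$, and let $q$ be its codimension. We have $L_Y\omega=-[y,\omega]$ and $\uu$ is an ideal. So all the flows $\varphi_t^y$ preserve $\G$, and Lemma~\ref{lem:dual} applies to $\G$.

Call an element of $F^p$ a {\em graded cocycle} if its differential lies in $F^{p+1}$. Fix $m$, and take graded cocycles
$$\eta\in F^p\Omega(N;U)\otimes P_m,\qquad \zeta\in F^{q-p}\Omega(N;U^\vee)\otimes P_m^*$$
of complementary degrees. For $v\in V$ let $\tau_vf=f(\cdot+v)$, and consider the polynomial
$$Q(v)=\langle\tau_v\eta,\zeta\rangle.$$
We claim that $\deg Q\le 2c$.

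Let $u\in\uu$ give the translation $v$, so that $\exp(u)$ acts on $P_m$ as $\tau_{-v}$. The flow $\varphi^u_t$ is tangent to $\G$, so the homotopy from $\Phi_1^u$ to the identity preserves the filtration. By Stokes' theorem and $F^{q+1}=0$, applying $\Phi_1^u$ to a graded cocycle of $F^p$ does not change its pairing with $\zeta$. Now $\tau_v\eta$ is a graded cocycle: modulo $F^1$ the form $\omega$ takes values in $\uu$, whose action commutes with $\tau_v$. Since $\Phi_1^u\tau_v=(\varphi^u_1)^*$, we get
\begin{equation}\label{eq:transl}
\langle\tau_v\eta,\zeta\rangle=\langle(\varphi_1^u)^*\eta,\zeta\rangle.
\end{equation}
Apply \eqref{eq:transl} to the graded cocycles $\Phi^x_t\eta$ and $\Phi_t^x\zeta$. On the left, $\Phi_t^x$ preserves the pairing and $\exp(-tx)\,\tau_v\exp(tx)=\tau_{e^{\lambda t}v}$. On the right, the two factors $\exp(tx)$ cancel. Therefore
$$Q(e^{\lambda t}v)=\langle(\varphi_1^u)^*a_t^*\eta,\,a_t^*\zeta\rangle=O(e^{2ct})\qquad(t\to+\infty).$$
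As $|e^{\lambda t}|=e^t$, the homogeneous components of $Q$ of degree greater than $2c$ vanish at $v$. These vectors $v$ form a real subspace, which is Zariski dense in $V$ by (H1). This proves the claim.

\smallskip
{\em Step 3: nilpotence of the derivative.} Differentiation $\partial\colon P\to V^*\otimes P$ is $G$-equivariant. Fix an integer $k>2c$. For any monomial $T$ consider
$$\partial^k\colon H^*(N;U\otimes T\otimes P_m)\longrightarrow H^*(N;U\otimes T\otimes(V^*)^{\otimes k}\otimes P_m).$$
Let $\eta\in F^p$ be a cocycle for the source, and let $\zeta\in F^{q-p}$ be a cocycle for the dual of the target. The ideal $\uu$ acts trivially on $T$ and on $V^*$. So the components of $\eta$ and $\zeta$, in bases of $T$ and $(V^*)^{\otimes k}$, are graded cocycles as in Step~2. Then $\langle\partial^k\eta,\zeta\rangle$ is a sum of $k$-th derivatives at $0$ of polynomials of degree at most $2c$, and it vanishes.

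By Lemma~\ref{lem:dual}, the class of $\partial^k\eta$ is represented in $F^{p+1}$. Iterating, $\partial^{\ell}$ is zero in cohomology for $\ell=k(q+1)$. This holds for all $T$ and all $m$, hence also with $P$ in place of $P_m$.

\smallskip
{\em Step 4: proof of} (D2). Write $E^j(T)=H^j(N;U\otimes T\otimes P)$. We show by induction on $j$ that $E^j(T)=0$ whenever $w(T)$ exceeds a constant independent of $T$. The polynomial de Rham complex
$$0\to\C\to P\to V^*\otimes P\to\cdots\to{\textstyle\bigwedge^n}V^*\otimes P\to0$$
is exact. It gives a spectral sequence with first page $E^j(T\otimes\bigwedge^iV^*)$, converging to $H^{i+j}(N;U\otimes T)$. Let $w(T)$ be large. The limit vanishes by Step~1, and the rows below the $j$-th vanish by induction. Hence $\partial\colon E^j(T)\to E^j(T\otimes V^*)$ is injective. After increasing the constant by $\ell$, the map $\partial^\ell$ is injective on $E^j(T)$. It is also zero, so $E^j(T)=0$. Only the degrees $j\le\dim N$ occur, and (D2) follows.
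\end{proof}

\section{Jump loci and rigidity of determinants}\label{sec:jump}

No foliation appears in this section. Let $X$ be a closed manifold of dimension $d$, and put $\pi=\pi_1X$.

\subsection{The subgroup $\Lambda_0$}
The {\em jump locus} of a local system $U$ is the Zariski closed set
$$\V(U)=\{\chi\in\Hom(\pi,\C^*)\mid H^*(X;U\otimes\chi)\neq0\}.$$
It is nonempty for trivial $U$. Among all pairs formed by a local system and an irreducible component of its jump locus, fix one, $(U_0,W)$, with $\dim W$ as large as possible. Define
$$\Lambda_0(X)=\{\gamma\in H_1(X;\Z)\mid \chi(\gamma)=1\text{ for every character $\chi$ with }\chi W=W\}.$$

\begin{lemma}\label{lem:detect}
A closed real $1$-form $\theta$ without zeros has a nonzero period on $\Lambda_0(X)$.
\end{lemma}
\begin{proof}
The stabilizer of $W$ is an algebraic subgroup of $\Hom(\pi,\C^*)$, so it consists of all the characters that are trivial on $\Lambda_0(X)$. If $\theta$ vanished on $\Lambda_0(X)$, then for $\chi\in W$ we would have $\chi e^{t\theta}\in\V(U_0)$ for all $t$. This contradicts Lemma~\ref{lem:novikov}.
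\end{proof}

Affine local systems of rank $n$ are parametrized by the variety $\Hom(\pi,\mathrm{Aff}_n(\C))$. For a point $z$ of it, let $V_z$ and $P_k(z)$ be the associated local systems.

\begin{theorem}\label{th:det}
Let $Z$ be an irreducible component of $\Hom(\pi,\mathrm{Aff}_n(\C))$ that contains a dilating point $z_0$. For every $\gamma\in\Lambda_0(X)$, the function $z\mapsto\det V_z(\gamma)$ is constant on $Z$, and its value is algebraic.
\end{theorem}

The proof occupies the rest of the section. Fix $\chi_0\in W$, let $C$ be the constant of Definition~\ref{def:dil} for $z_0$ and $U=U_0\otimes\chi_0$, and put $k=2C$.

\subsection{Words}
A {\em word} is a finite sequence $\sigma=(\sigma_1,\dots,\sigma_l)$ of rational representations of $GL_n(\C)$, called its {\em letters}. Juxtaposition of words means concatenation. We say that $\sigma$ is {\em alive in degree $j$} if
$$H^j\bigl(X;\,U_0\otimes\chi\otimes\sigma_1(V_{z_1})\otimes\cdots\otimes\sigma_l(V_{z_l})\bigr)\neq0
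\quad\text{for all }(\chi,z_1,\dots,z_l)\in W\times Z^l,$$
and {\em alive} if this holds for some $j$.

The variety $W\times Z^l$ is irreducible. By semicontinuity, if $\sigma$ is not alive in degree $j$, then this group vanishes on a dense open set. So a word is alive in degree $j$ if and only if it remains so when its letters are replaced by suitable irreducible summands. The empty word is alive. Inserting trivial letters changes nothing.

The irreducible representation of highest weight $(\mu_1,\dots,\mu_n)$ has {\em size} $\sum|\mu_i|$ and {\em weight} $\sum\mu_i$. It is a summand of a monomial with that many factors and that weight. For a word with irreducible letters, the size $|\sigma|$ and the weight $w(\sigma)$ are the sums over the letters. Specializing to $(\chi_0,z_0,\dots,z_0)$ and using (D1), we find
\begin{equation}\label{eq:slab}
\sigma\text{ alive}\ \Longrightarrow\ |w(\sigma)|<C.
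\end{equation}
From now on letters are irreducible, with one exception: $\sigma[p,i]$ denotes the word obtained from $\sigma$ by tensoring its $p$-th letter with $\Sym^i(\C^n)^*$.

\begin{lemma}\label{lem:step}
If $\sigma[p,k]$ is alive in degree $j$, then $\sigma[p,i]$ is alive either in degree $j+1$ for some $0\le i<k$, or in degree $j-1$ for some $k<i\le2k$.
\end{lemma}
\begin{proof}
By \eqref{eq:slab} we have $C<w(\sigma)<3C$, so $2k\ge w(\sigma)+C$. Let $E$ be the local system in the definition above for the word $\sigma$, and write $P_i=P_i(z_p)$. By \eqref{eq:finite}, $H^*(E\otimes P_{2k})$ vanishes at $(\chi_0,z_0,\dots,z_0)$, hence at a general point.

Suppose that both alternatives fail. At a general point we then also have
$$H^{j+1}(E\otimes P_{k-1})=0,\qquad H^{j-1}(E\otimes P_{2k}/P_k)=0.$$
By the second equality, $H^j(E\otimes P_k)$ injects into $H^j(E\otimes P_{2k})=0$. By the first, $H^j(E\otimes P_k)$ maps onto $H^j(E\otimes\Sym^kV_{z_p}^*)$. So this last group vanishes, against the hypothesis.
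\end{proof}

We want to exclude the second alternative, so we shall work in the lowest possible degree. The next lemma, an increment argument of the kind used in combinatorics, lets us return to that degree at a small cost.

\begin{lemma}\label{lem:increment}
Let $K\ge2$ be an integer. There are an alive word $\upsilon$ with $|\upsilon|\le2K^{d+1}$, an integer $1\le L\le K^d$ and a degree $j$ such that, for every word $\tau$ with $|\tau|\le KL$:
\begin{enumerate}[{\rm(A)}]
\item $\upsilon\tau$ is not alive in any degree less than $j$;
\item if $\upsilon\tau$ is alive, then for some $\tau'$ with $|\tau'|\le L$ the word $\upsilon\tau\tau'$ is alive in a degree at most $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\upsilon_0$ be empty and put $L_i=K^{d-i}$. Given an alive word $\upsilon_i$, let $j_i$ be the least degree in which some $\upsilon_i\tau$ with $|\tau|\le KL_i$ is alive. Then (A) holds for $(\upsilon_i,L_i,j_i)$. If (B) fails for a word $\tau$, put $\upsilon_{i+1}=\upsilon_i\tau$. Since $KL_{i+1}=L_i$, the failure says that $j_{i+1}>j_i$. Thus $j_i\ge i$. Condition (B) is trivial when $j_i=d$, so the process stops at some $i\le d$. The size of $\upsilon_i$ is at most $K^{d+1}+K^d+\dots+K\le2K^{d+1}$.
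\end{proof}

For a partition $\mu$ with at most $n$ rows, let $S^*_\mu$ be the dual of the corresponding Schur representation of $GL_n(\C)$, and let $|\mu|$ be the number of boxes.

\begin{lemma}\label{lem:steer}
Let $m,r\ge1$ and put $K=3mnr+k+1$. For every $a\in\{1,\dots,r\}^m$ there is an alive word $\upsilon\sigma\tau$ such that $|\upsilon|+|\tau|\le3K^{d+1}$ and
\begin{equation}\label{eq:shape}
\sigma=({\det}^{a_1}\otimes S^*_{\mu^1},\dots,{\det}^{a_m}\otimes S^*_{\mu^m}),
\end{equation}
where each partition $\mu^p$ has its first row shorter than $k$.
\end{lemma}
\begin{proof}
Take $\upsilon$, $L$, $j$ from Lemma~\ref{lem:increment}. Start with $\tau$ empty and with $\mu^p=(a_p,\dots,a_p)$, with $n$ rows. The letters of \eqref{eq:shape} are then trivial, so $\upsilon\sigma\tau$ is alive. Repeat the following two operations.

First, use (B) to append to $\tau$ a word of size at most $L$, so that $\upsilon\sigma\tau$ is alive in a degree at most $j$. By (A) this degree is $j$. If all first rows are shorter than $k$, stop.

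Otherwise some $\mu=\mu^p$ has first row at least $k$, and we can remove from it a horizontal strip of $k$ boxes, leaving a partition $\mu'$. By Pieri's rule, $S_\mu^*$ is a summand of $S_{\mu'}^*\otimes\Sym^k(\C^n)^*$. Apply Lemma~\ref{lem:step} to the word with $\mu'$ in place of $\mu$, and pass to an irreducible summand. We obtain a partition $\nu$, to be put in place of $\mu$, of one of two kinds:
\begin{itemize}
\item $|\nu|<|\mu|$, and the new word is alive in degree $j+1$;
\item $|\nu|\le|\mu|+k$, and the new word is alive in degree $j-1$.
\end{itemize}
The second kind is excluded by (A). So we replace $\mu$ by $\nu$ and begin again.

Each round decreases $\sum_p|\mu^p|$, which starts at no more than $mnr$. Hence the process ends, and every word that we have considered satisfies
$$|\sigma|+|\tau|\le 2mnr+k+(mnr+1)L\le KL.$$
This justifies each use of (A) and (B). It also gives $|\tau|\le K^{d+1}$.
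\end{proof}

\subsection{Proof of Theorem~\ref{th:det}}
Let $b$ be the cardinality of a finite generating set of $\pi$. We first note that if $U$ has rank $e$, then $\V(U)$ has $O(e^b)$ irreducible components, with a constant depending only on $X$. Indeed, fix a triangulation. The nonvanishing of $H^j(X;U\otimes\chi)$ is expressed by the vanishing of minors of size $O(e)$, in a matrix whose entries are Laurent polynomials of bounded degree in the $b$ coordinates of $\chi$. B\'ezout's inequality gives the bound.

Suppose that $z\mapsto\det V_z(\gamma)$ is not constant on $Z$. Then it takes all but finitely many complex values. Fix
$$m>(n+bn^2)(d+1),$$
and choose $z_1,\dots,z_m\in Z$ at which its values are distinct prime numbers. For $a\in\Z^m$ put $\chi_a=\prod_p(\det V_{z_p})^{a_p}$. The numbers $\chi_a(\gamma)$ are distinct and $\gamma\in\Lambda_0(X)$. Therefore the translates $\chi_aW$ are distinct.

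Let $r\to\infty$; the implied constants below may depend on $m$. For $a\in\{1,\dots,r\}^m$ take the word of Lemma~\ref{lem:steer}. Evaluate the letters of $\sigma$ at $z_1,\dots,z_m$, and all the other letters at $z_0$. The tensor product of those other letters is a sum of irreducible representations $\varrho$ of size $O(r^{d+1})$. Since $W$ is irreducible, for one of them we have
$$\chi_aW\subset\V(U'),\qquad U'=U_0\otimes\varrho(V_{z_0})\otimes\bigotimes_{p=1}^mS^*_{\mu^p}(V_{z_p}).$$
By the maximality of $\dim W$, the set $\chi_aW$ is an irreducible component of $\V(U')$.

The partitions $\mu^p$ range over a finite set that does not depend on $r$. So only $O(r^{n(d+1)})$ systems $U'$ occur. By Weyl's dimension formula each has rank $O(r^{n^2(d+1)})$. Counting components, we get
$$r^m=O\bigl(r^{n(d+1)}\cdot r^{bn^2(d+1)}\bigr),$$
which contradicts the choice of $m$.

The function is therefore constant. Its value is algebraic because $Z$ is a component of a variety defined over $\mathbb{Q}$, and so has a point with algebraic coordinates.\qed

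\section{Tautness under deformation}\label{sec:proof}

In this section we express the \'Alvarez class through dilating systems and prove the main results.

\subsection{Affine representations of the structural algebra}

\begin{lemma}\label{lem:lie}
Let $G$ be a simply connected Lie group of dimension $e$. There are a subgroup $\Aut_1(\g)\subset\Aut(\g)$ of index at most $e!$ that contains $\Ad G$, at most $e$ complex affine representations $\A_i$ of $\Aut_1(\g)$, with linear parts $V_i$ of dimensions $n_i\le e$, and integers $0\le m_i\le e^2$, such that:
\begin{enumerate}[{\rm(a)}]
\item each $\A_i$, as a representation of $G$, satisfies {\rm(H1)} and {\rm(H2)};
\item $\log|\det\Ad g|=\sum_i\frac{m_i}{n_i}\log|\det V_i(g)|$ for all $g\in G$.
\end{enumerate}
If $\g$ is unimodular, we may take all $m_i=0$.
\end{lemma}
\begin{proof}
Let $\mathfrak r$ be the radical of $\g$. The ideal $\n=[\g,\mathfrak r]$ is nilpotent, and $\g/\n$ is reductive with centre $\z=\mathfrak r/\n$. Let $\Psi$ be the set of weights $\z\to\C$ of the $\g/\n$-module $(\n/[\n,\n])_\C$. The group $\Aut(\g)$ permutes $\Psi$, and we let $\Aut_1(\g)$ be the kernel of this action.

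Let $\psi_i$ be the elements of $\Psi$ with nonzero real part. Let $V_i\ne0$ be the largest quotient of $(\n/[\n,\n])_\C$ on which $\z$ acts through $\psi_i$. Dividing $\g_\C$ by the kernel of $\n_\C\to V_i$, we get an extension of $(\g/\n)_\C$ by $V_i$. A central element acts on $V_i$ as a nonzero scalar, so $H^*((\g/\n)_\C;V_i)=0$. Hence the extension splits, and $V_i$ acts simply transitively on the set $\A_i$ of splittings, through $v\mapsto\exp(\ad v)$.

The group $\Aut_1(\g)$ acts affinely on $\A_i$, with linear part $V_i$. An element of $\n$ acts as the translation by its image in $V_i$, which gives (H1). A suitable element of $\mathfrak r$ gives (H2).

For (b) it suffices to compare the derivatives of both sides on $\z\cong\g/[\g,\g]$. There the trace on $V_i$ is $n_i\psi_i$. The trace of $\ad$ on $\g$ equals its trace on $\n$. The terms of the lower central series of $\n$ have graded pieces that are quotients of tensor powers of $\n/[\n,\n]$. So $\tr\ad$ is a sum of at most $e^2$ elements of $\Psi$. Taking real parts, $\tr\ad=\sum_im_i\re\psi_i$, which proves (b). If $\tr\ad=0$, then (b) also holds with $m_i=0$.
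\end{proof}

Combining this lemma with Proposition~\ref{prop:dil} and Theorem~\ref{th:det}, we see that every Lie foliation on a closed manifold $N$ satisfies
\begin{equation}\label{eq:modular}
\log|\det\Ad h(\gamma)|\in\LL\qquad\text{for all }\gamma\in\Lambda_0(N).
\end{equation}

\subsection{Proof of Theorem~\ref{th:lattice}}
Let $d=\dim M$. Let $M'\to M$ be the finite covering defined by the intersection of all the subgroups of $\pi_1M$ of index at most $(d^2+1)!$. Define $\Lambda$ as the image of $\Lambda_0(M')$. Part (a) follows from Lemma~\ref{lem:detect}.

Let $\F$ be any Riemannian foliation on $M$, and lift it to $M'$. The lift is transversely orientable, and $\rho$ maps $\pi_1M'$ into $\Aut_1(\g)$. We use the notation of (M1) and (M2) for this lift. Through $\rho$, each $\A_i$ is an affine local system on $M'$. It is dilating on $N$ by Proposition~\ref{prop:dil}, and then on $\widehat M$ and on $M'$ by Lemma~\ref{lem:perm}. Write
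\begin{equation}\label{eq:delta}
\log|\det\rho|=\sum_i\frac{m_i}{n_i}\log|\det V_i|+\delta,\qquad\delta\in\Hom(\pi_1M',\R).
\end{equation}
By (M3), the left side is the pullback of $\pm\kb_\F$. By Lemma~\ref{lem:lie}(b), $\delta$ vanishes on $\pi_1N$.

\smallskip
{\em All the values of $\delta$ lie in $\LL$.} The group $\pi_1\widehat M$ maps onto $\pi_1M'$, so let $\gamma\in\pi_1\widehat M$. The Zariski closure of the group generated by $\rho(\gamma)$ is abelian and has finitely many components. Replacing $\gamma$ by a power, we may thus assume that $\rho(\gamma)$ lies on a one-parameter subgroup of $\Aut(\g)$. This subgroup defines a semidirect product $G'=G\rtimes\R$.

By (M2), the map $(x,t)\mapsto(D(x),t)$ is the developing map of a Lie $G'$-foliation on $N_\gamma$. Its holonomy $h'$ extends $h$ and sends $\gamma$ to the element $1$ of the factor $\R$. Hence $\det\Ad h'=\det\rho$ on $\pi_1N_\gamma$. By \eqref{eq:modular}, the left side of \eqref{eq:delta} takes values in $\LL$ on $\Lambda_0(N_\gamma)$. So does each $\log|\det V_i|$, by Theorem~\ref{th:det}, because $\A_i$ is dilating on $N_\gamma$ by Lemma~\ref{lem:perm}(a). Therefore $\delta(\Lambda_0(N_\gamma))\subset\LL$.

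By Lemma~\ref{lem:detect}, some $\gamma'\in\Lambda_0(N_\gamma)$ has degree $l\neq0$ under the fibration $N_\gamma\to S^1$. As $\delta$ vanishes on $\pi_1N$, we have $\delta(\gamma)=\delta(\gamma')/l\in\LL$.

\smallskip
{\em Proof of} (b). Apply Theorem~\ref{th:det} on $M'$ to the remaining terms of \eqref{eq:delta}.

\smallskip
{\em Proof of} (c). Suppose that $\g$ is not unimodular, and let $\kappa$ be a closed basic form representing $\kb_\F$. Its pullback to a fibre $N$ is basic for a Lie foliation with dense leaves, so it equals $\alpha\circ\omega$ for some $\alpha\in\g^*$. Its periods $\pm\log|\det\Ad h|$ are not all zero, since $h$ has dense image. Thus $\alpha\neq0$. This holds on every fibre, so $\kappa$ has no zeros. By (a), $\kb_\F$ does not vanish on $\Lambda$.

Under the hypothesis of (c), the algebra $\g$ is therefore unimodular, and we may take $m_i=0$. Then the pullback of $\kb_\F$ is $\pm\delta$, whose values lie in $\LL$. Since $M'\to M$ is finite and $\LL$ is a $\mathbb{Q}$-vector space, all the periods of $\kb_\F$ lie in $\LL$.

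\smallskip
{\em Proof of} (d). If the leaves are dense, then $N\to M'$ is a submersion of closed manifolds. So the image of $\pi_1N$ has finite index, and $\delta=0$. The number of terms in \eqref{eq:delta} and the integers $m_i,n_i$ are bounded in terms of $d$. Each variety $\Hom(\pi_1M',\mathrm{Aff}_n(\C))$ has finitely many components. By Theorem~\ref{th:det}, only finitely many restrictions $\kb_\F|_\Lambda$ occur. If this restriction is zero, the proof of (c) shows that the pullback of $\kb_\F$ is $\pm\delta=0$.\qed

\subsection{Invariance of tautness}

\begin{bisA}
In a smooth family $\{\F_s\}$ of Riemannian foliations on a closed manifold, parametrized by an interval, the restriction $\kb_{\F_s}|_\Lambda$ is constant. If one $\F_s$ is taut, then all of them are.
\end{bisA}
\begin{proof}
By (M4), each period of $\kb_{\F_s}$ is a continuous function of $s$. The periods on $\Lambda$ take values in the countable set $\LL$ by Theorem~\ref{th:lattice}(b), so they are constant.

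Suppose that one $\F_s$ is taut. Then every $\kb_{\F_s}$ vanishes on $\Lambda$. By Theorem~\ref{th:lattice}(c), all the periods take values in $\LL$. So they are all constant, and hence zero.
\end{proof}

\section{Singular Riemannian foliations}\label{sec:sing}

In this section we deduce the singular case by desingularizing a whole family, following Molino's construction. Let $\K$ be a singular Riemannian foliation (SRF) on a closed manifold $X$. We use two facts from \cite[Theorems 1.1 and 6.5, and \S3.3]{rsw}.
\begin{enumerate}[(S1)]
\item There is a unique basic class $\kb_X\in H^1(X;\R)$ that restricts to the \'Alvarez class of each stratum. The \'Alvarez class of a stratum restricts in turn to that of a saturated open subset.
\item The class $\kb_X$ vanishes if and only if the regular stratum is taut.
\end{enumerate}
Recall also that singular strata have codimension at least two.

\begin{definition}\label{def:equi}
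Let $J$ be an open interval, let $\mu_s$ be a smooth family of metrics on $X$, and let $\K_s$ be an SRF for which $\mu_s$ is adapted, for $s\in J$. The family is {\em equisingular} if:
\begin{enumerate}[(i)]
\item the leaves of all the $\K_s$ form a singular foliation of $X\times J$;
\item for each $i$, the union of the leaves of dimension $i$ is a submanifold on which the projection to $J$ is a submersion.
\end{enumerate}
\end{definition}

\begin{bisC}
If one member of an equisingular family is cohomologically taut, then all of them are.
\end{bisC}
\begin{proof}
The statement is local in $s$, so we may shrink $J$. We argue by induction on the difference between the largest and the smallest leaf dimension. If it is zero, we apply Theorem~\ref{th:main}.

Otherwise, let $\Sigma\subset X\times J$ be the closed submanifold formed by the leaves of smallest dimension. The normal exponential maps of the slices $\Sigma_s$ identify a punctured tube around $\Sigma_s$ with $Y_s\times(0,3\varepsilon)$, where $Y_s$ is the unit normal bundle. They do so smoothly in $s$, and on the tube $\mu_s=\mu_{s,r}+dr^2$.

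Let $Q_s\subset T^*X$ be the closed set of covectors that vanish on the leaves of $\K_s$. That $\mu_s$ is adapted means that the geodesic flow preserves $Q_s$. The radial geodesics are perpendicular to the leaves, so $dr$ takes values in $Q_s$, and translation by $dr$ preserves $Q_s$ too. The bracket of these two vector fields on $T^*X$ is, up to sign, the cotangent lift of $\partial_r$. So the flow of $\partial_r$ preserves $Q_s$. This recovers Molino's homothety lemma on the whole tube: there, $\K_s$ is the product of a singular foliation of $Y_s$ with the foliation of the interval by points.

Take a smooth map $f$ from $(0,3\varepsilon)$ to itself that is constant near $\varepsilon$ and is the identity for $r\ge2\varepsilon$. Replace the metric on the tube by $\mu_{s,f(r)}+dr^2$. The $T^*Y_s$-component of the new geodesic field at level $r$ equals that of the old one at level $f(r)$. Since $Q_s$ is the product of a closed subset of $T^*Y_s$ with $T^*(0,3\varepsilon)$, the new field lies in the tangent cone of $Q_s$ at each point of $Q_s$, and so does its opposite. By Nagumo's invariance theorem for closed sets, the new metric is adapted.

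Now remove the tube $\{r<\varepsilon\}$, including $\Sigma_s$, and double along $\{r=\varepsilon\}$, where the metric and the foliation are products. The resulting closed manifolds $X'_s$ form a bundle over $J$. They carry an equisingular family $\K'_s$ whose smallest leaf dimension is larger. It remains to see that $\K'_s$ is cohomologically taut exactly when $\K_s$ is.

Stretching the coordinate $r$ gives a foliated diffeomorphism from an open half of $X'_s$ onto $X\setminus\Sigma_s$. So if the regular stratum of $\K_s'$ is taut, that of $\K_s$ is taut, and (S2) gives one implication.

Conversely, let $\K_s$ be cohomologically taut. By (S1), $\kb_{X'_s}$ vanishes on the regular part of one half. It then vanishes on that half, because the singular strata have codimension at least two. By uniqueness it is invariant under the reflection of the double, so it has an invariant closed representative. A primitive of this form on one half extends by symmetry to a continuous function on $X'_s$, which is a primitive on both halves. Hence all the periods of $\kb_{X'_s}$ vanish.
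\end{proof}

Condition (ii) cannot simply be dropped.

\begin{example}
Let $Y$ be a vector field generating Carri\`ere's non-taut Riemannian flow on a hyperbolic torus bundle \cite{carriere}, and fix a bundle-like metric. Let $\K_s$ be the partition into orbits of $sY$. This family satisfies (i). The foliation $\K_0$ has points as leaves and is taut, while $\K_s$ is not taut for $s\neq0$.
\end{example}

\section{Appendix}

We prove Lemma~\ref{lem:dual}. The tool is K.~S.~Sarkaria's smoothing operator \cite{sarkaria}.

\subsection{Reduction to finite dimension}
Choose finitely many vector fields that span $TN$ and whose flows preserve $\G$. For $t=(t_1,\dots,t_l)$, let $\varphi_t$ be the composition of their flows at times $t_1,\dots,t_l$. For $t$ near $0$, the map $t\mapsto\varphi_t(x)$ is a submersion for every $x\in N$. Let $f$ be a smooth function of integral one supported near $0$, and put
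$$R=\int f(t)\,\varphi_t^*\,dt\qquad\text{on }\Omega=\Omega(N;E).$$
This operator has a smooth kernel, preserves the filtration, commutes with $\dd$ and is the identity in cohomology.

The operator $R$ is compact on $L^2$. By Riesz theory, for large $\ell$ the space $L^2$ is the direct sum of the kernel and the image of $(1-R)^\ell$. The kernel $K$ is finite dimensional, and $1-R$ is bijective on the image. The same theory applies to the closed invariant subspace spanned by each $F^p$, so the decomposition respects the filtration. As $R$ is smoothing, a form $\eta$ is smooth whenever $(1-R)^\ell\eta$ is. We obtain a direct sum of filtered complexes
$$\Omega=K\oplus I,\qquad I=(1-R)^\ell\,\Omega.$$
On the cohomology of $I$ the map $1-R$ is both bijective and zero. So $I$ is acyclic.

The transpose of $R$ gives in the same way a decomposition $\Omega(N;E^\vee)=K'\oplus I'$ of filtered complexes. Here $K$ is orthogonal to $I'$, and $I$ is orthogonal to $K'$. Thus $K$ and $K'$ are dual finite dimensional complexes.

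\subsection{Proof of Lemma~\ref{lem:dual}}
Represent the given class by a cocycle $\eta\in K$. The linear form $\langle\eta,\cdot\rangle$ on $F^{q-p}K'$ vanishes on the kernel of $\dd$. It therefore factors through $\dd$, and by duality there is $\xi\in K$ such that $\eta-\dd\xi$ annihilates $F^{q-p}K'$. This cocycle also annihilates $I'$, and hence all of $F^{q-p}\Omega(N;E^\vee)$. So it lies in $F^{p+1}\Omega(N;E)$.\qed

\end{document}
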